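\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{cons}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title{On P\'osa's Extremal Problem: Cycles with Many Chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For integers $k\ge0$ and $n\ge1$, let $h_k(n)$ be the largest size of an $n$-vertex graph in which every cycle has at most $k$ chords. P\'osa's theorem of 1961 states that $h_0(n)=2n-4$ for $n\ge4$. For general $k$, earlier work gave bounds in terms of the minimum or the average degree.

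We give an exact formula for $h_k(n)$, valid for all $k$ and $n$, and we also solve the problem for $2$-connected graphs. In particular, if $k=r(r-2)+j\ne2$, where $r\ge2$ and $0\le j\le 2r-2$, then
$$
h_k(n)=r(n-r)+\min\left\{j,\binom r2\right\}\qquad\text{for all } n\ge4r-4 .
$$
The threshold $4r-4$ cannot be lowered for any $k\ge80$. For $k\ge15$ and $n\ge4r-3$ we find all extremal graphs. The proof adapts the longest-cycle method that Chen and Ning, following Ma and Ning, used for Erd\H{o}s Problem 767.
\end{abstract}

\section{Introduction}

We consider only finite graphs without loops or multiple edges. An edge is a \emph{chord} of a cycle $C$ if both of its ends lie on $C$ but the edge itself does not. Call a graph \emph{$k$-sparse} if each of its cycles has at most $k$ chords, and let $h_k(n)$ be the maximum number of edges in a $k$-sparse graph of order $n$. Thus $h_k(n)+1$ edges are needed to force a cycle with at least $k+1$ chords.

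The study of chords in cycles goes back to P\'osa~\cite{Posa}, who showed that $h_0(n)=2n-4$ for $n\ge4$. His theorem has two natural extensions. One may ask for many chords \emph{at a single vertex}. This is Erd\H{o}s Problem 767, solved for large $n$ by Jiang~\cite{Jiang} and for all $n$ by Chen and Ning~\cite{CN}. Or one may ask for many chords \emph{in total}. This is the extremal question for cycles with chords; see Ali and Staton~\cite{AS} and the survey of Gould~\cite{Gould}.

\begin{problem}\label{prob}
Determine $h_k(n)$ for all $k\ge0$ and $n\ge1$.
\end{problem}

Gupta, Kahn and Robertson~\cite{GKR} proved that minimum degree $d$ forces a cycle with at least $(d+1)(d-2)/2$ chords. Related bounds are due to Chen, Erd\H{o}s and Staton~\cite{CES} and to K\'ara and Kr\'al'~\cite{KK}. Gould, Horn and Magnant~\cite{GHM} showed that the average degree needed to force $k$ chords is $(2+o(1))\sqrt k$. For $2$-connected graphs, Ash found the sharp minimum-degree condition, which was refined in~\cite{TZ,CN2}.

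\begin{theorem}[Ash~\cite{Ash}]\label{thm:ash}
Let $d\ge3$. Every $2$-connected graph with at least $2d$ vertices and minimum degree at least $d$ has a cycle with at least $d(d-2)$ chords.
\end{theorem}

These results control the growth of $h_k(n)$ for large $n$. They do not give the additive constant, nor the behavior for $n=O(\sqrt k)$. As far as we know, exact values were available only for a few small $k$.

We solve Problem~\ref{prob} in full. Throughout, $r$ and $j$ are the unique integers with
$$
k=r(r-2)+j,\qquad r\ge2,\qquad 0\le j\le2r-2,
$$
and $\omega$ is the largest integer with $\omega(\omega-3)/2\le k$. So $K_{r,r}$ and $K_\omega$ are the largest $k$-sparse graphs of their respective kinds. For integers $1\le s\le t\le n-1$, put
\begin{equation}\label{eq:w}
w_k(n,s,t):=s(n-t-1)+t+\min\left\{\binom t2,\ k-s(s-2)\right\}.
\end{equation}
Let $B_k(1):=0$, and for $n\ge2$ let
$$
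B_k(n):=\max\{w_k(n,s,t):\ 1\le s\le r,\ s\le t\le n-1\}.
$$

\begin{theorem}\label{thm:main}
Let $k\ge0$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item For $n\ge3$, the maximum number of edges in a $2$-connected $k$-sparse graph of order $n$ is $B_k(n)$.
\item For $n\ge1$,
$$
h_k(n)=\max_{\substack{a,b\in\mathbb Z_{\ge0}\\ a(\omega-1)+b\omega<n}}
\left\{a\binom\omega2+b(\omega+1+k)+B_k\bigl(n-a(\omega-1)-b\omega\bigr)\right\}.
$$
\end{enumerate}
\end{theorem}

Once $n$ is about $4\sqrt k$, the maximum reduces to a single term.

\begin{theorem}\label{thm:linear}
If $k\ne2$ and $n\ge4r-4$, then
$$
h_k(n)=r(n-r)+\min\left\{j,\binom r2\right\}.
$$
For $n\ge2$, we have $h_2(n)=2n-2$ if $n\equiv1\pmod3$, and $h_2(n)=2n-3$ otherwise.
\end{theorem}

\begin{theorem}\label{thm:extremal}
Let $k\ge15$ and $n\ge4r-3$. The $k$-sparse graphs of order $n$ with $h_k(n)$ edges are exactly the graphs obtained from $K_{r,n-r}$ by adding $j$ edges inside the part of size $r$.
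\end{theorem}

Both thresholds are best possible for every $k\ge80$; see Remark~\ref{rem:sharp}. Below them, the optimal structure changes several times. Set
$$
\rho(\alpha):=\floor{\frac{\alpha}{\sqrt2}}+\left(\frac{\alpha}{\sqrt2}-\floor{\frac{\alpha}{\sqrt2}}\right)^2,
\qquad
\psi(\alpha):=1+\max_{\sqrt{2/3}\le\sigma\le1}\sigma(\alpha-2\sigma).
$$

\begin{corollary}\label{cor:profile}
Fix $\alpha\ge\sqrt2$. If $k\to\infty$ and $n/\sqrt k\to\alpha$, then $h_k(n)/k\to\max\{\rho(\alpha),\psi(\alpha)\}$.
\end{corollary}

Here $\rho$ comes from cliques sharing a vertex, and $\psi$ comes from complete bipartite graphs with edges added inside one part. Numerically, the cliques win for $\alpha<1.674$ and win again in the window $2.787<\alpha<2.858$.

Our proof follows the plan of Chen and Ning~\cite{CN}, which rests on the stability work of Ma and Ning~\cite{MN} and on a theorem of Bondy~\cite{Bondy}. The idea of combining Bondy's theorem for small orders with vertex deletion for large orders is due to Jiang~\cite{Jiang}. The key step in~\cite{CN} uses the closure of a longest cycle to bound the edges inside and outside the cycle in terms of one common parameter. We show that the same step gives an exact answer when the total number of chords is bounded. Two further ingredients are needed here. The induction requires Theorem~\ref{thm:ash}, and graphs with cut-vertices cannot be discarded, since they are sometimes the only extremal graphs.

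Problem~\ref{prob} differs from the question of Chen, Erd\H{o}s and Staton~\cite{CES} in which the required number of chords is the length of the cycle; for that question see~\cite{DMMS,DG}. For spectral conditions forcing chords, see~\cite{BDT,XZ}.

Section~\ref{sec:sketch} fixes notation and outlines the argument. Section~\ref{sec:cons} contains the constructions and the numerical estimates. Section~\ref{sec:tools} states the results on longest cycles that we use, and Section~\ref{sec:proof} completes the proofs.

\section{Notation and proof sketch}\label{sec:sketch}

We write $e(G)$ for the number of edges of $G$, $G[X]$ for the subgraph induced by $X$, and $N(v)$ for the neighborhood of a vertex $v$. A cycle $C$ has exactly $e(G[V(C)])-|V(C)|$ chords. Hence $G$ is $k$-sparse if and only if
\begin{equation}\label{eq:sparse}
e(G[V(C)])\le|V(C)|+k\qquad\text{for every cycle } C .
\end{equation}
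The \emph{$p$-closure} of a graph is the result of adding, for as long as possible, an edge between two nonadjacent vertices whose degrees sum to at least $p$.

A \emph{decomposition} of $n$ is a list of integers $n_1,\dots,n_\ell\ge2$ with $\sum_i(n_i-1)=n-1$. The orders of the blocks of a connected graph on $n\ge2$ vertices form a decomposition of $n$. A cycle and its chords lie in one block, so a graph is $k$-sparse if and only if all its blocks are. In particular, a $k$-sparse graph of order $n$ with $h_k(n)$ edges is connected, since otherwise a bridge could be added.

From now on $k$ is fixed, and we write $w$ and $B$ for $w_k$ and $B_k$.

\medskip
\noindent{\bf Proof sketch.}
Let $G$ be $2$-connected, $k$-sparse and non-Hamiltonian, and let $C$ be a longest cycle, of length $c$. The closure method gives an integer $s$ such that $s-1$ vertices of $C$ have at most $s$ neighbors on $C$, and at most $s(n-c)$ edges have an end outside $C$. Together with~\eqref{eq:sparse}, this yields $e(G)\le w(n,s,c-s)$.

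For $s\le r$, this bound is attained by a $k$-sparse graph. For $s>r$ and $n\le4r-1$, it is at most $w(n,r,r)$. For $n\ge4r$, Theorem~\ref{thm:ash} provides a vertex of degree at most $r$, and we apply induction to the blocks that remain after deleting it. This proves Theorem~\ref{thm:main}(i).

To pass to arbitrary graphs, we maximize $\sum_iB(n_i)$ over all decompositions of $n$. The function $B$ is convex on each of two intervals, and this lets us assume that all blocks but one have order $\omega$ or $\omega+1$.

\section{Extremal constructions and arithmetic}\label{sec:cons}

We use the abbreviations
$$
\kappa_s:=k-s(s-2),\qquad
m(x):=\min\left\{\binom x2,\ x+k\right\},\qquad
\varphi_n(s):=s(n-2s+2),
$$
and
$$
L(n):=r(n-r)+\min\left\{j,\binom r2\right\}.
$$
Note that $0\le\kappa_s\le k+1$ for $1\le s\le r$. Also $w(n,1,n-1)=m(n)$ for $n\ge2$, and $w(n,r,r)=L(n)$ for $n>r$.

\subsection{The lower-bound constructions}

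\begin{cons}\label{cons:main}
Let $1\le s\le r$ and $s\le t\le n-1$. Partition $n$ vertices into a set $X$ of size $t$, a single vertex $z$, and a set $U$ of size $n-t-1$. Fix $S\subseteq X$ with $|S|=s$. Join $z$ to all of $X$, join every vertex of $U$ to all of $S$, and place any $\min\{\binom t2,\kappa_s\}$ edges inside $X$. The resulting graph has $w(n,s,t)$ edges.
\end{cons}

For $t=s$, this is $K_{s,n-s}$ with edges added inside the part of size $s$.

\begin{lemma}\label{lem:cons}
Every graph given by Construction~\ref{cons:main} is $k$-sparse. For $n\ge3$, there is a $2$-connected $k$-sparse graph with $n$ vertices and $B(n)$ edges.
\end{lemma}

\begin{proof}
Let $C$ be a cycle with $x$ vertices in $X$ and $p$ vertices in $U$. Each vertex of $U$ on $C$ has both of its neighbors along $C$ in $S$. Hence $p\le\min\{s,x\}$, and $p=s$ is possible only if $V(C)\subseteq S\cup U$.

If $z\in V(C)$, then $p\le s-1$, so the number of chords is at most
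$$
(\kappa_s+x+ps)-(x+p+1)\le\kappa_s+(s-1)^2-1=k .
$$
Suppose that $z\notin V(C)$. If $p=0$, then $C$ has at most $\kappa_s-3<k$ chords. If $p\ge1$, then $s\ge2$, and the number of chords is at most
$$
(\kappa_s+ps)-(x+p)\le\kappa_s+p(s-2)\le k .
$$
This proves the first statement.

If $B(n)=m(n)$, take any Hamiltonian graph with $n$ vertices and $m(n)$ edges. It is $k$-sparse, because it consists of a Hamilton cycle and at most $k$ further edges, and so its cycle rank is at most $k+1$.

Otherwise choose $(s,t)$ attaining $B(n)$ with $t$ as small as possible. Since $w(n,1,t)$ and $w(n,s,n-1)$ are both at most $m(n)$, we have $s\ge2$ and $t\le n-2$. If $t=s$, the construction contains a spanning $K_{s,n-s}$ and is $2$-connected. If $t>s$, then $w(n,s,t)>w(n,s,t-1)$, which gives $\kappa_s\ge\binom{t-1}2+s\ge t-1$. So we may choose the edges inside $X$ to include a Hamilton path of $X$. Then $X\cup\{z\}$ induces a $2$-connected graph, in which every vertex of $U$ has $s\ge2$ neighbors.
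\end{proof}

\begin{cons}\label{cons:blocks}
Given a decomposition $n_1,\dots,n_\ell$ of $n$, take $k$-sparse graphs with $n_i$ vertices and $B(n_i)$ edges that share one common vertex and are otherwise disjoint. Their union is $k$-sparse, and it has $n$ vertices and $\sum_iB(n_i)$ edges.
\end{cons}

\begin{remark}\label{rem:sharp}
Let $k\ge80$, so that $r\ge10$. Then $\kappa_{r-1}=j+2r-3\le4r-5\le\binom{r-1}2$, and therefore
$$
w(n,r-1,r-1)=(r-1)(n-r+1)+j+2r-3=L(n)+(4r-4-n).
$$
For $n=4r-5$, Construction~\ref{cons:main} thus has $L(n)+1$ edges. For $n=4r-4$, it gives a graph with $L(n)$ edges that is not listed in Theorem~\ref{thm:extremal}, since it has an independent set of size $n-r+1$. So neither threshold can be lowered.
\end{remark}

\subsection{Estimates for the upper bound}

Let $\theta\ge3$ be the real number with $\theta(\theta-3)/2=k$, and put
$$
\lambda:=\max_{x\in\mathbb Z,\ x\ge2}\frac{m(x)}{x-1}.
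$$

\begin{lemma}\label{lem:basic}
The following hold, where $1\le s\le t\le n-1$ in \textup{(i)} and \textup{(ii)}.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $w(n,s,t)\le k+\varphi_n(s)-(s-1)(t-s)$.
\item $w(n,s,t)\le\lambda t+s(n-t-1)$.
\item $\varphi_n(r)-\varphi_n(s)=(r-s)(n+2-2r-2s)$.
\item $L(n)=k+\varphi_n(r)$ if $k\notin\{2,7\}$, and $L(n)=k+\varphi_n(r)-1$ if $k\in\{2,7\}$.
\item $\lambda\le\theta/2\le r$. If $k\ge15$, then $\theta<2r-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), replace the minimum in~\eqref{eq:w} by $\kappa_s$. For (ii), use
$$
t+\min\left\{\binom t2,\kappa_s\right\}\le m(t+1)\le\lambda t .
$$
Part (iii) is an identity.

For (iv), note that $k+\varphi_n(r)=r(n-r)+j$. Since $j\le2r-2$, the inequality $j>\binom r2$ holds only for $(r,j)=(2,2)$ and $(r,j)=(3,4)$. These correspond to $k=2$ and $k=7$, and in both cases $j=\binom r2+1$.

For (v), if $2\le x\le\theta$, then $m(x)/(x-1)\le x/2\le\theta/2$. If $x\ge\theta$, then
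$$
\frac{m(x)}{x-1}\le\frac{x+k}{x-1}\le\frac{\theta+k}{\theta-1}=\frac\theta2 .
$$
Next, $k\le r^2-2\le r(2r-3)$, which gives $\theta\le2r$. If $k\ge15$, then $r\ge5$ and $k\le r^2-2<(2r-1)(r-2)$, which gives $\theta<2r-1$.
\end{proof}

The next lemma shows that cut-vertices do not help once $n\ge4r-4$.

\begin{lemma}\label{lem:sum}
Let $k\ne2$ and $n\ge4r-4$. Every decomposition $n_1,\dots,n_\ell$ of $n$ satisfies $\sum_iB(n_i)\le L(n)$. The inequality is strict if $k\ge15$, $n\ge4r-3$ and $\ell\ge2$.
\end{lemma}

\begin{proof}
Write $B(n_i)=w(n_i,s_i,t_i)$ with $s_i\le r$, and assume that $s:=s_1$ is the largest of the $s_i$.

\medskip
\noindent\textbf{Case 1.} $s\le\lambda$.

By Lemma~\ref{lem:basic}(ii), $\sum_iB(n_i)\le\lambda(n-1)$. Since the sum is an integer, it suffices to show that $\lambda(n-1)<L(n)+1$.

If $k=7$, then $\lambda=13/5$, $L(n)=3n-6$ and $n\ge8$, so this holds. Otherwise, substitute $k=\theta(\theta-3)/2$ into Lemma~\ref{lem:basic}(iv) to obtain
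\begin{equation}\label{eq:theta}
L(n)-\frac{\theta(n-1)}2=\frac{(2r-\theta)(n+2-2r-\theta)}2 .
\end{equation}
Since $\theta\le2r$ and $n\ge4r-4$, the right-hand side is at least $(2r-\theta)(2r-\theta-2)/2\ge-1/2$. As $\lambda\le\theta/2$, the required inequality follows. If $k\ge15$ and $n\ge4r-3$, then $\theta<2r-1$ makes the right-hand side of~\eqref{eq:theta} positive, and so $\sum_iB(n_i)<L(n)$.

\medskip
\noindent\textbf{Case 2.} $s>\lambda$.

For $i\ge2$, Lemma~\ref{lem:basic}(ii) and $t_i\ge1$ give $B(n_i)<s(n_i-1)$. Hence
$$
\sum_iB(n_i)\le w(n_1,s,t_1)+s(n-n_1)=w(n,s,t_1),
$$
with strict inequality if $\ell\ge2$. It remains to check that $w(n,s,t_1)\le L(n)$.

If $s\le r-1$, then $n+2-2r-2s\ge n-4r+4\ge0$. Thus $\varphi_n(s)\le\varphi_n(r)$ for all $s\le r$, by Lemma~\ref{lem:basic}(iii). For $k\ne7$, parts (i) and (iv) of that lemma now give $w(n,s,t_1)\le L(n)$.

For $k=7$, we have $s=r=3$ because $s>13/5$. If $t_1=3$, then $w(n,s,t_1)=L(n)$. If $t_1\ge4$, then $w(n,s,t_1)\le k+\varphi_n(3)-2<L(n)$.
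\end{proof}

The excluded value $k=2$ is described by the following lemma.

\begin{lemma}\label{lem:two}
Let $k=2$. Then $B(4)=6$, and $B(x)=2x-3$ for every $x\ge2$ with $x\ne4$.
\end{lemma}

\begin{proof}
Here $r=2$, and $B(2)=1$. Let $x\ge3$. The largest value of $w(x,1,t)$ is $m(x)=\min\{\binom x2,x+2\}$. This equals $6$ for $x=4$ and is at most $2x-3$ otherwise. Moreover, $w(x,2,2)=2x-3$, and $w(x,2,t)=2x-t\le2x-3$ for $t\ge3$.
\end{proof}

We now reduce the maximum over all decompositions to the expression in Theorem~\ref{thm:main}(ii). We use Ore's theorem~\cite{Ore} that a non-Hamiltonian graph of order $x\ge3$ has at most $\binom{x-1}2+1$ edges.

\begin{lemma}\label{lem:convex}
We have $B(x)=\binom x2$ for $1\le x\le\omega$, and $B(\omega+1)=\omega+1+k$. For every $n\ge2$, the maximum of $\sum_iB(n_i)$ over the decompositions of $n$ is attained by a decomposition with at most one term outside $\{\omega,\omega+1\}$.
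\end{lemma}

\begin{proof}
By the definition of $\omega$,
\begin{equation}\label{eq:omega}
\binom\omega2-\omega\le k\le\binom\omega2-2 .
\end{equation}
For $x\ge2$, we have $B(x)\ge m(x)$, and $B(x)$ is the size of a $k$-sparse graph of order $x$ by Lemma~\ref{lem:cons}. This gives $B(x)=\binom x2$ for $x\le\omega$.

A $k$-sparse graph of order $\omega+1$ has at most $\omega+1+k$ edges. This follows from~\eqref{eq:sparse} if the graph is Hamiltonian, and from Ore's theorem and~\eqref{eq:omega} if it is not. Hence $B(\omega+1)=m(\omega+1)=\omega+1+k$.

For $t\ge\omega$, we have $\binom t2>\kappa_s$ by~\eqref{eq:omega}, so $w(x,s,t)$ is nonincreasing in $t$ in this range. Also $r\le\omega$, since $r(r-3)/2\le k$. Therefore
$$
B(x)=\max\{w(x,s,t):\ 1\le s\le r,\ s\le t\le\omega\}\qquad\text{for } x\ge\omega+1 .
$$
This is the maximum of a fixed finite family of affine functions of $x$. Thus $B$ is convex on each of the integer intervals $[1,\omega]$ and $[\omega+1,\infty)$.

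Choose an optimal decomposition with as few terms outside $\{\omega,\omega+1\}$ as possible, and suppose that it has two such terms $x$ and $y$. Consider the integers $u$ for which $x+u$ lies in the same one of these two intervals as $x$, and $y-u$ lies in the same one as $y$. They form a bounded interval containing $0$, on which $B(x+u)+B(y-u)$ is convex. So this function attains its maximum at an endpoint $u$, where one of $x+u$ and $y-u$ belongs to $\{1,\omega,\omega+1\}$.

Replace $x,y$ by $x+u,y-u$, and discard any term equal to $1$. The result is an optimal decomposition with fewer terms outside $\{\omega,\omega+1\}$, a contradiction.
\end{proof}

\section{Tools: closure and stability}\label{sec:tools}

\subsection{Known results on longest cycles}

The first statement is the case of a longest cycle in Lemmas~4.4 and~4.8 of~\cite{CN}. Chen and Ning derive it from the closure lemmas of Ma and Ning~\cite{MN} and the edge-switching lemma of Fan, Lv and Wang~\cite{FLW}. The inequality in (ii) is Bondy's theorem~\cite{Bondy}.

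\begin{lemma}[Chen--Ning~\cite{CN}, after Ma--Ning~\cite{MN}]\label{lem:dichotomy}
Let $C$ be a longest cycle in a $2$-connected graph $G$ of order $n$, and suppose that its length $c$ satisfies $4\le c<n$. Put $H=G[V(C)]$ and $q=\floor{c/2}$, and let $\widehat H$ be the $(c+1)$-closure of $H$. At least one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item For some $s$ with $2\le s\le q-1$, there are $s-1$ vertices of degree at most $s$ in $\widehat H$ whose deletion from $\widehat H$ leaves a complete graph, and $e(G)-e(H)\le s(n-c)$.
\item There are $q-1$ vertices of degree at most $q$ in $\widehat H$, and $e(G)-e(H)\le q(n-c)$.
\end{enumerate}
\end{lemma}

For Theorem~\ref{thm:extremal} we also need the even case of the stability version of Bondy's theorem; see also~\cite[Theorem~4.2]{CN}.

\begin{theorem}[Ma--Ning~\cite{MN}]\label{thm:stability}
Let $C$ be a longest cycle in a $2$-connected graph $G$ of order $n$, and suppose that $C$ has length $2q$, where $10\le2q<n$. If more than $(q-1)(n-2q)$ edges of $G$ have an end outside $C$, then some set of $q$ vertices meets every edge of $G$.
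\end{theorem}

\subsection{The edge bound for non-Hamiltonian graphs}

\begin{lemma}\label{lem:key}
Let $G$ be a $2$-connected, non-Hamiltonian, $k$-sparse graph of order $n$ whose longest cycle has length $c$. Then there is an integer $s$ with $2\le s\le c/2$ such that
$$
e(G)\le w(n,s,c-s).
$$
\end{lemma}

\begin{proof}
By Dirac's theorem~\cite{Dirac}, $c$ is at least twice the minimum degree of $G$, so $c\ge4$. Apply Lemma~\ref{lem:dichotomy} to a longest cycle, and put $s=q$ in case (ii). In both cases $2\le s\le c/2$, the graph $H\subseteq\widehat H$ has $s-1$ vertices of degree at most $s$, and $e(G)-e(H)\le s(n-c)$.

Let $t=c-s$, so that $s\le t\le n-1$. Deleting the $s-1$ vertices of small degree from $H$ leaves $t+1$ vertices. Hence
$$
e(H)\le\binom{t+1}2+s(s-1)=s(s-1)+t+\binom t2 .
$$
On the other hand, \eqref{eq:sparse} gives
$$
e(H)\le s+t+k=s(s-1)+t+\kappa_s .
$$
Since $s(n-c)=s(n-t-1)-s(s-1)$, we conclude that
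$$
e(G)\le s(n-t-1)+t+\min\left\{\binom t2,\kappa_s\right\}=w(n,s,t).\qedhere
$$
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

The upper bound for $2$-connected graphs splits into two lemmas, according to the order.

\begin{lemma}\label{lem:base}
If $3\le n\le4r-1$, then every $2$-connected $k$-sparse graph of order $n$ has at most $B(n)$ edges.
\end{lemma}

\begin{lemma}\label{lem:terminal}
If $n\ge4r$, then every $2$-connected $k$-sparse graph of order $n$ has at most $L(n)$ edges.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:base}]
Let $G$ be such a graph. If $G$ is Hamiltonian, then $e(G)\le m(n)\le B(n)$ by~\eqref{eq:sparse}. Otherwise, take $c$ and $s$ from Lemma~\ref{lem:key}. If $s\le r$, then $e(G)\le w(n,s,c-s)\le B(n)$.

Suppose that $s\ge r+1$. Then $n>c\ge2r+2$, and
$$
\varphi_n(s)-\varphi_n(r)=(s-r)(n+2-2r-2s)\le(s-r)(n-4r)\le-1 .
$$
By Lemma~\ref{lem:basic}(i) and (iv),
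$$
e(G)\le k+\varphi_n(s)\le k+\varphi_n(r)-1\le L(n)=w(n,r,r)\le B(n).\qedhere
$$
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:terminal}]
We use induction on $n$. Let $G$ be a $2$-connected $k$-sparse graph of order $n\ge4r$. We have $n\ge2(r+1)$ and $(r+1)(r-1)>k$. So Theorem~\ref{thm:ash}, with $d=r+1$, shows that $G$ has a vertex $v$ of degree at most $r$.

The graph $G-v$ is connected. Let $n_1,\dots,n_\ell$ be the orders of its blocks. The $i$th block has at most $B(n_i)$ edges. This is trivial if $n_i=2$, it is Lemma~\ref{lem:base} if $3\le n_i\le4r-1$, and it follows from the induction hypothesis and $L(n_i)\le B(n_i)$ if $n_i\ge4r$.

\medskip
\noindent\textbf{Case 1.} $k\ne2$.

Lemma~\ref{lem:sum} gives $e(G-v)\le L(n-1)$. Hence $e(G)\le L(n-1)+r=L(n)$.

\medskip
\noindent\textbf{Case 2.} $k=2$.

Here $r=2$, $L(n)=2n-3$, and $v$ has exactly two neighbors $x$ and $y$. By Lemma~\ref{lem:two}, a block of $G-v$ of order $n_i$ has at most $2(n_i-1)$ edges, with equality only if it is $K_4$. If some block is not $K_4$, then $e(G-v)\le2(n-2)-1$, and so $e(G)\le2n-3$.

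Suppose that every block of $G-v$ is $K_4$. Take an $x$--$y$ path $P$ in $G-v$ and a block $Q$ containing an edge of $P$. Then $P$ meets $Q$ in a subpath with distinct ends. Replace this subpath by a Hamilton path of $Q$ with the same ends, and close the new path through $v$. The three unused edges of $Q$ are chords of the resulting cycle, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Part (i) follows from Lemmas~\ref{lem:cons}, \ref{lem:base} and~\ref{lem:terminal}, since $L(n)\le B(n)$ for $n\ge4r$.

Part (ii) is trivial for $n=1$. For $n\ge2$, apply (i) to the $2$-connected blocks of an extremal graph, which is connected. Together with Construction~\ref{cons:blocks}, this gives
\begin{equation}\label{eq:blocks}
h_k(n)=\max\Bigl\{\sum_iB(n_i):\ n_1,\dots,n_\ell\text{ is a decomposition of }n\Bigr\}.
\end{equation}
By Lemma~\ref{lem:convex}, it suffices to consider decompositions with $a$ terms equal to $\omega$, $b$ terms equal to $\omega+1$, and at most one further term. The same lemma gives $B(\omega)$ and $B(\omega+1)$, and the formula follows.
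\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:linear}]
Let $k\ne2$ and $n\ge4r-4$. Then $h_k(n)\le L(n)$ by~\eqref{eq:blocks} and Lemma~\ref{lem:sum}. Construction~\ref{cons:main} with $s=t=r$ gives equality.

Let $k=2$. By Lemma~\ref{lem:two}, the sum in~\eqref{eq:blocks} equals $2n-2$ minus the number of terms different from $4$. This number can be $0$ exactly when $3$ divides $n-1$. Otherwise, the one-term decomposition makes it $1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:extremal}]
Since $k\ge15$, we have $r\ge5$ and $L(n)=r(n-r)+j=k+\varphi_n(r)$. The listed graphs are instances of Construction~\ref{cons:main} and have $L(n)$ edges.

Conversely, let $G$ be a $k$-sparse graph with $n\ge4r-3$ vertices and $L(n)$ edges. Then $G$ is connected. By Theorem~\ref{thm:main}(i) and the strict inequality in Lemma~\ref{lem:sum}, it has only one block. So $G$ is $2$-connected. We argue by induction on $n$.

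\medskip
\noindent\textbf{Case 1.} $4r-3\le n\le4r-1$.

By Lemma~\ref{lem:basic}(iii), $\varphi_n(s)<\varphi_n(r)$ for every integer $s\ne r$. In particular $e(G)>k+\varphi_n(1)=n+k$, so $G$ is non-Hamiltonian. Let $C$ be a longest cycle, of length $c$. For some $s$ with $2\le s\le c/2$, Lemmas~\ref{lem:key} and~\ref{lem:basic}(i) give
$$
k+\varphi_n(r)=e(G)\le k+\varphi_n(s)-(s-1)(c-2s).
$$
Hence $s=r$ and $c=2r\ge10$. By~\eqref{eq:sparse}, the number of edges with an end outside $C$ is at least
$$
L(n)-(2r+k)=r(n-2r).
$$
Theorem~\ref{thm:stability} now provides a set $S$ of $r$ vertices meeting every edge of $G$.

The set $V(G)\setminus S$ is independent and $C$ has length $2r$, so $S\subseteq V(C)$. Each of the $n-2r$ vertices outside $C$ therefore has all its neighbors in $S$. By the count above, each of them is adjacent to all of $S$. Since $n-2r\ge r$, some cycle alternates between $S$ and $r$ of these vertices. This cycle has $r(r-2)+e(G[S])$ chords, so $e(G[S])\le j$. As $e(G)=r(n-r)+j$, we must have $e(G[S])=j$, and all edges between $S$ and $V(G)\setminus S$ are present.

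\medskip
\noindent\textbf{Case 2.} $n\ge4r$.

By Theorem~\ref{thm:ash}, $G$ has a vertex $v$ of degree at most $r$. By Theorem~\ref{thm:linear}, $e(G-v)\le L(n-1)=L(n)-r$. So $v$ has degree exactly $r$, and $G-v$ is extremal. By induction, $G-v$ is a complete bipartite graph with parts $S$ and $U$, where $|S|=r$ and $|U|\ge r+1$, together with $j$ edges inside $S$. It remains to show that $N(v)=S$.

Suppose that $v$ has neighbors $x\in S$ and $y\in U$. Choose an $r$-set $U'\subseteq U$ containing $N(v)\cap U$. Take a cycle with vertex set $S\cup U'$ through the edge $xy$, and insert $v$ between $x$ and $y$. The new cycle has
$$
(r^2+j+r)-(2r+1)=k+r-1>k
$$
chords, a contradiction.

Suppose that $N(v)\subseteq U$. Choose an $(r+1)$-set $U'\subseteq U$ containing $N(v)$. The edges between $S\cup\{v\}$ and $U'$ form $K_{r+1,r+1}$ minus an edge, which has a Hamilton cycle. In $G$, this cycle has
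$$
\bigl((r+1)^2-1+j\bigr)-(2r+2)=k+2r-2>k
$$
chords, again a contradiction. Hence $N(v)=S$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:profile}]
As $k\to\infty$, we have $r\sim\sqrt k$ and $\omega\sim\sqrt{2k}$, and both $\binom\omega2$ and $\omega+1+k$ are $(1+o(1))k$. Put $s=\sigma\sqrt k$ and $t=\tau\sqrt k$ in~\eqref{eq:w}. Uniformly for $x\le n$, we obtain $B(x)/k=\beta(x/\sqrt k)+o(1)$, where $\beta$ is the continuous function
$$
\beta(\xi):=\max\bigl\{\sigma(\xi-\tau)+\min\{\tau^2/2,\,1-\sigma^2\}:\ 0\le\sigma\le1,\ \sigma\le\tau\le\xi\bigr\}.
$$
By Lemma~\ref{lem:convex}, $\beta(\xi)=\xi^2/2=\rho(\xi)$ for $0\le\xi\le\sqrt2$. Theorem~\ref{thm:main}(ii) then gives
\begin{equation}\label{eq:limit}
\frac{h_k(n)}k\longrightarrow\max\bigl\{a+\beta(\alpha-a\sqrt2):\ a\in\mathbb Z,\ 0\le a\le\alpha/\sqrt2\bigr\}.
\end{equation}
The boundary value $a=\alpha/\sqrt2$ causes no difficulty, because $\beta(\sqrt2)=1+\beta(0)$.

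We claim that $\psi(\xi)\le\beta(\xi)\le\max\{\rho(\xi),\psi(\xi)\}$ for $\xi\ge\sqrt2$. For fixed $\sigma$, the expression defining $\beta$ is nondecreasing in $\tau$ while $\tau^2/2<1-\sigma^2$, and nonincreasing afterwards. Its maximum over $\tau$ is therefore
$$
f(\sigma):=1+\sigma\bigl(\xi-\gamma(\sigma)\bigr),\qquad\text{where}\quad
\gamma(\sigma):=\sigma+\max\bigl\{\sigma,\sqrt{2-2\sigma^2}\bigr\}.
$$
Let $\sigma_0=\sqrt{2/3}$. On $[\sigma_0,1]$ we have $\gamma(\sigma)=2\sigma$, so the maximum of $f$ there is $\psi(\xi)$. On $[0,\sigma_0]$ the function $\gamma$ is concave, with $\gamma(0)=\sqrt2$ and $\gamma(\sigma_0/3)=\gamma(\sigma_0)=2\sigma_0$.

If $\sigma_0/3\le\sigma\le\sigma_0$, then $\gamma(\sigma)\ge2\sigma_0$, and so $f(\sigma)\le\max\{1,\psi(\xi)\}\le\max\{\rho(\xi),\psi(\xi)\}$.

If $\sigma\le\sigma_0/3$, then $\gamma(\sigma)\ge\sqrt2+(6-3\sqrt3)\sigma\ge\sqrt2+\sigma/2$. Write $\xi-\sqrt2=p\sqrt2+y$, where $p\ge0$ is an integer and $0\le y<\sqrt2$. Since $\sigma\sqrt2\le1$,
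$$
f(\sigma)\le1+\sigma p\sqrt2+\sigma y-\frac{\sigma^2}2\le1+p+\frac{y^2}2=\rho(\xi).
$$
This proves the claim.

Finally, $\rho(\xi+\sqrt2)=\rho(\xi)+1$ and $\psi(\xi+\sqrt2)\ge\psi(\xi)+\sigma_0\sqrt2>\psi(\xi)+1$. Hence every term in~\eqref{eq:limit} is at most $\max\{\rho(\alpha),\psi(\alpha)\}$. The term with $a=0$ is at least $\psi(\alpha)$, and the term with $a=\floor{\alpha/\sqrt2}$ equals $\rho(\alpha)$.
\end{proof}

\section*{Declaration of AI usage}
This paper was written by an AI system. Its proofs have not been machine-checked.

\end{document}
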